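# Mass-independent gravitational-wave criteria separating scale-dependent Planck stars from renormalization group improved black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scale-dependent Planck stars and renormalization group improved black holes differ by the sign $s$ of one coupling. Their extreme mass-ratio inspiral (EMRI) waveforms have been compared for selected orbits and couplings at a known mass. We show that the features used in that comparison, namely orbit type, line frequencies and peak amplitude, coincide exactly for suitable masses and distances. We then derive three criteria that determine $s$ when the mass, distance, redshift and size of the coupling are all unknown. Without spin, one radial period of any bound eccentric orbit suffices: $s$ is the sign of an explicit function of three numbers read from the kludge waveform. For nearly circular inspirals, the fundamental frequencies at two instants suffice, with no model of the fluxes. Without spin, the apparent Schwarzschild mass drifts strictly monotonically in a direction fixed by $s$. For spinning black holes the apparent Kerr spin does the same, on both prograde and retrograde nearly equatorial orbits. One instant is not enough. All three criteria are proved without expanding in the coupling or the field strength.

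## 1 Introduction

Gravitational waves allow the geometry near a compact object to be tested directly. EMRIs are well suited to this, because the small body follows a slowly changing geodesic for many strong-field cycles in the band of space-based detectors [1].

One geometry to be tested arises when Newton's constant in the Schwarzschild metric is replaced by a running coupling. One sign of the running, $s=+1$, gives the renormalization group improved black hole of Bonanno and Reuter [2]. The other, $s=-1$, gives the scale-dependent Planck star of Scardigli and Lambiase [3].

Following a study of particle motion [4], Huang [5] asked whether gravitational waves can tell the two apart. Ref. [5] compares three periodic orbits in one nonrotating example of each kind, at a common mass and distance. The coupling and angular momentum are $\Omega=176.392$, $l=8.6$ for the Planck star and $\Omega=0.204$, $l=3.6$ for the black hole. The resulting signals differ in amplitude and frequency band. Spin is left for future work.

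Later studies computed further waveforms for $s=+1$, without spin [6] and with spin [7], and the quasinormal modes for both signs [8]. Dephasing bounds on related rotating metrics were obtained in ref. [9], using the perturbed Einstein equations for the fluxes. As far as we know, no criterion for $s$ valid throughout parameter space has been given. The difficulty is that a change of mass, spin or orbit can imitate a change of metric [10–12]. The improved metric also does not specify its own radiation reaction.

In this paper we establish three exact sign laws.

1. Without spin, the azimuth swept in one radial period is smaller for $s=+1$, and larger for $s=-1$, than a Schwarzschild value computed from the same orbit. This holds at every eccentricity.
2. Without spin, the apparent Schwarzschild mass of a nearly circular inspiral decreases for $s=+1$ and increases for $s=-1$.
3. With spin, the magnitude of the apparent Kerr spin increases for $s=+1$, for as long as it is defined, and decreases for $s=-1$.

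Several ingredients are known. Reading a geometry from the relation between precession and orbital frequencies is Ryan's idea [13], and ref. [12] applies it to a matter halo without a flux model. General quasi-circular precession formulas appear in ref. [14]. The Kerr frequencies were inverted in closed form by Ingram and Motta [15]. Angular velocities at the apsides are commonly used to define eccentricity [16]. Our contribution is the three inequalities and the accompanying exact degeneracy.

Section 2 gives the metric, the equations of motion and the frequencies. Section 3 proves the sign laws. Section 4 applies them to gravitational waves and proves the degeneracy, and section 5 concludes. We set $G=c=1$ and treat the small body as a test particle.

## 2 Equations of motion for extreme mass-ratio inspirals

### 2.1 Metric

With $u=1/r$, both nonrotating spacetimes are described by [2, 3, 5]

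$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad f=1-2U,\qquad U=\frac{Mu}{D}, \tag{2.1}
$$

$$
D=1+\alpha u^2+\beta u^3,\qquad \alpha=s\Omega M^2,\qquad \beta=\gamma s\Omega M^3, \tag{2.2}
$$

where $\Omega>0$ and $\gamma\ge0$ are arbitrary. For the rotating version we use the Kerr metric in Boyer–Lindquist coordinates with $M$ replaced by $M/D$ [17]. Its horizon function is $r^2\Delta$, with

$$
\Delta=1-2U+a^2u^2 . \tag{2.3}
$$

All orbits below lie in the exterior, the largest interval $0<u<u_h$ on which $D$ and $\Delta$ are positive. For $s=-1$ there is always a horizon, because $U\to\infty$ as $D\to0$. For $s=+1$ there may be none. When $a\neq0$ we assume that there is a horizon and that $|a|\le M$.

Write $\partial\equiv u\,d/du$ and

$$
V=\partial U=\frac{MuB}{D^2},\qquad B=1-\alpha u^2-2\beta u^3 .
$$

Where $B>0$, define

$$
\rho=\frac UV,\qquad n_1=\frac{2\alpha u^2+6\beta u^3}{B},\qquad n_2=\frac{2\alpha u^2+3\beta u^3}{D},\qquad n=n_1+2n_2 . \tag{2.4}
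$$

In general relativity $\rho=1$ and $n=0$. Direct calculation gives

$$
1/\rho=1-n_2,\qquad \partial V=(1-n)V,\qquad \partial\rho=1-(1-n)\rho, \tag{2.5}
$$

$$
\partial n=2n+n_1^2-2n_2^2+6\beta u^3\left(\frac1B+\frac1D\right). \tag{2.6}
$$

For $s=+1$ we have $0<B<D$. Hence

$$
0<n_2<1,\qquad n_2\le\rho-1\le n_1,\qquad n\ge3n_2,\qquad \partial n\ge2n+n_1^2-2n_2^2>n+n_1^2 . \tag{2.7}
$$

We also need the fact that, outside a horizon,

$$
B>0,\qquad a^2u^2<V. \tag{2.8}
$$

For $s=+1$, note that $\partial\Delta=-2(V-a^2u^2)$. Thus $\Delta$ cannot decrease beyond the single zero of $B$, and so $B>0$ for $u<u_h$. There $d^2U/du^2=-nV/u^2<0$, so $\Delta$ is strictly convex. It therefore has negative slope before its first zero, which gives (2.8).

For $s=-1$ we have $B>1>D$, so both $U$ and $V$ exceed $Mu$. Then $\Delta<(1-Mu)^2$ forces $Mu<1$ in the exterior, and $a^2u^2\le M^2u^2<Mu<V$.

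### 2.2 Equations of motion

Let $E$ and $l$ be the specific energy and angular momentum, and put $J=l-aE$. The geodesic equations separate as in Kerr; see, for example, eq. (3.1) of ref. [9]. On the equator, with dots denoting proper-time derivatives,

$$
\dot r^2=F(u)=(E-aJu^2)^2-\Delta(1+J^2u^2)=E^2-1+2U(1+J^2u^2)-Cu^2, \tag{2.9}
$$

$$
\dot\phi=u^2\left[J+\frac{a(E-aJu^2)}{\Delta}\right],\qquad 
\dot t=aJu^2+\frac{(1+a^2u^2)(E-aJu^2)}{\Delta}. \tag{2.10}
$$

Here $C=J^2+2aEJ+a^2=l^2+a^2(1-E^2)$. The polar equation is that of Kerr, so small vertical oscillations have squared proper-time frequency $Cu^4$.

For $a=0$, put $k=1/l^2$. Consider a bound orbit with simple turning points $u_a<u_p$, at apastron and periastron. It obeys

$$
\left(\frac{du}{d\phi}\right)^2=kE^2-f\,(k+u^2)\equiv(u-u_a)(u_p-u)\,Q(u),\qquad \omega\equiv\frac{d\phi}{dt}=\frac lE\,fu^2, \tag{2.11}
$$

with $Q>0$ on $[u_a,u_p]$. Writing $u=(1+e\cos\psi)/(Mp)$, the azimuth swept in one radial period is

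$$
\Phi=\int_0^{2\pi}\frac{d\psi}{\sqrt Q}. \tag{2.12}
$$

Periodic orbits are labelled by the rational number $q=\Phi/2\pi-1$ [18].

### 2.3 Orbital frequencies

A circular equatorial geodesic satisfies $\Upsilon_\phi^2=u^2V(1-a\Upsilon_\phi)^2$, so an orbiting body has $V>0$ and $B>0$. The two roots correspond to the two orientations, which we represent by $a>0$ (prograde) and $a<0$ (retrograde). Define

$$
v=\sqrt V,\qquad \sigma=au,\qquad w=v-\sigma .
$$

The orbit is timelike when $\mathcal N=\Delta-w^2>0$, and then

$$
E=\frac{\Delta+\sigma w}{\sqrt{\mathcal N}},\qquad Ju=\frac{w}{\sqrt{\mathcal N}},\qquad \dot\phi=\frac{uv}{\sqrt{\mathcal N}},\qquad \Upsilon_\phi=\frac{uv}{1+\sigma v}. \tag{2.13}
$$

Indeed, these values give $1+J^2u^2=\Delta/\mathcal N$ and $\mathcal NCu^2=V\Delta+2Uw^2$. Substitution in (2.9), with derivatives taken at fixed $E$ and $J$, yields

$$
F=\partial F=0,\qquad \mathcal N\,\partial^2F=-2V\left[(1+n)\Delta-4w^2\right].
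$$

The squared radial proper-time frequency is $-u^2\partial^2F/2$. Dividing the radial and vertical frequencies by $\dot\phi$, we obtain

$$
\frac{\Upsilon_r^2}{\Upsilon_\phi^2}=(1+n)\Delta-4w^2,\qquad \frac{\Upsilon_\theta^2}{\Upsilon_\phi^2}=\Delta+2\rho w^2 . \tag{2.14}
$$

We use the dimensionless observables

$$
K=1-\frac{\Upsilon_r^2}{\Upsilon_\phi^2},\qquad Y=1-\frac{\Upsilon_\theta^2}{\Upsilon_\phi^2},\qquad Z=K-Y .
$$

By (2.14),

$$
Y=\sigma\left[4\rho w+(2\rho-1)\sigma\right],\qquad Z=(2\rho+4)w^2-n\Delta . \tag{2.15}
$$

Along the family of circular orbits, $\partial\Delta=-2w(w+2\sigma)$ and $2\,\partial w=(1-n)w-(1+n)\sigma$. Differentiating (2.14) with the help of (2.5) gives

$$
\partial K=(6-2n)w^2-\Delta\,\partial n,\qquad \partial Y=2\rho\sigma w\,(3+n_1). \tag{2.16}
$$

Finally, consider a stable circular orbit for $s=-1$, and put $N=-n>0$ and $\kappa=-n_2>0$. Stability means $(1-N)\Delta>4w^2$. Since $B>D$, we have $|n_1|\le2\kappa$ and hence $|n_1|\le N/2$. With (2.6), this gives

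$$
2\kappa<N<1,\qquad \Delta>4w^2,\qquad \rho=\frac1{1+\kappa},\qquad \partial N\ge2N-\frac{N^2}{4}>\frac74N . \tag{2.17}
$$

## 3 Sign laws for extreme mass-ratio inspirals

### 3.1 Arbitrary eccentricity

Let $a=0$, and let subscripts $a$ and $p$ denote values at the turning points. Besides $e$ and $\Phi$, we use

$$
R=\frac{\omega_p}{\omega_a}\left(\frac{1-e}{1+e}\right)^2=\frac{f_p}{f_a}. \tag{3.1}
$$

On the orbit $f(k+u^2)\le f_a(k+u_a^2)$. Thus $f<f_a$ for $u>u_a$, which means that $0<R<1$ and

$$
uD_a>u_aD(u)\qquad\text{for }u_a<u\le u_p . \tag{3.2}
$$

A Schwarzschild orbit with the same $e$ and $R$ would have semilatus rectum and swept azimuth

$$
\bar p=2+2e\,\frac{1+R}{1-R},\qquad 
\Phi_S(e,R)=\int_0^{2\pi}\sqrt{\frac{\bar p}{\bar p-6-2e\cos\psi}}\;d\psi . \tag{3.3}
$$

We set $\Phi_S=\infty$ when $\bar p\le6+2e$.

To compare $\Phi$ with $\Phi_S$, split $f$ into its chord through the turning points and a remainder. With square brackets denoting divided differences,

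$$
f(u)=c_0(1-2m u)+(u-u_a)(u-u_p)\,f[u_a,u_p,u]. \tag{3.4}
$$

Here $c_0>0$ and $m>0$, because $0<f_p<f_a$. Equation (3.1) gives $m(u_a+u_p)=2/\bar p$. Setting $u=0$ gives

$$
1-c_0=u_au_pF_0,\qquad F_0\equiv f[u_a,u_p,0]=\frac{2M\,D[u_a,u_p]}{D_aD_p}, \tag{3.5}
$$

so $F_0$ has the sign $s$.

The cubic $kE^2-c_0(1-2mu)(k+u^2)$ vanishes at $u_a$ and $u_p$. Its third root $u_3$ satisfies

$$
u_a+u_p+u_3=\frac1{2m},\qquad k=u_au_p+u_3(u_a+u_p). \tag{3.6}
$$

Define

$$
\bar Q=2m(u_3-u)=1-\frac{6+2e\cos\psi}{\bar p},\qquad g(u)=\frac{f[u_a,u_p,u]}{F_0}.
$$

Equations (2.11), (3.4) and (3.5) then give the exact identity

$$
Q=c_0\bar Q+F_0\,g\,(k+u^2)=\bar Q+F_0\left[g\,(k+u^2)-u_au_p\bar Q\right]. \tag{3.7}
$$

It remains to bound $g$. The Leibniz rule for divided differences, applied to $u\cdot D^{-1}$ and to $D\cdot D^{-1}=1$, gives

$$
g(u)=\frac{uD_a-u_aD(u)}{(u-u_a)D(u)}+\frac{uD_a}{D(u)}\,\frac{D[u_a,u_p,u]}{D[u_a,u_p]}. \tag{3.8}
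$$

For either sign of $s$,

$$
\frac{D[u_a,u_p,u]}{D[u_a,u_p]}=\frac{|\alpha|+|\beta|(u_a+u_p+u)}{|\alpha|(u_a+u_p)+|\beta|(u_a^2+u_au_p+u_p^2)}\ge\frac1{u_a+u_p}.
$$

By (3.2), the first term of (3.8) is positive and $uD_a/D(u)>u_a$. Therefore

$$
g(u)>\frac{u_a}{u_a+u_p}\qquad\text{for }u_a<u\le u_p . \tag{3.9}
$$

Suppose first that $\bar p>6+2e$. Then $u_3>u_p$, so (3.6) gives $k>u_p(u_a+u_p)$. Since $\bar Q<1$, the bracket in (3.7) is positive. Hence $Q-\bar Q$ has the sign $s$ along the orbit, and by (2.12) so does $\Phi_S-\Phi$.

Suppose instead that $\bar p\le6+2e$. Then $\bar Q(u_p)\le0<Q(u_p)$, and the first form of (3.7) forces $F_0>0$. So $s=+1$, in agreement with $\Phi_S=\infty$. We have proved the following.

**Result 1.** *Let $a=0$. For every $M>0$, $\Omega>0$ and $\gamma\ge0$, and every bound orbit with $0<e<1$ and finite radial period,*

$$
s=\operatorname{sign}\left[\Phi_S(e,R)-\Phi\right]. \tag{3.10}
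$$

This covers all periodic orbits, however many whirls they contain. It also covers the horizonless $s=+1$ geometries.

### 3.2 Small eccentricity without spin

Circular Schwarzschild orbits obey $K=6(M\Upsilon_\phi)^{2/3}$. We therefore define

$$
\mu=\frac{K}{6\,\Upsilon_\phi^{2/3}}. \tag{3.11}
$$

When $\mu>0$, the mass of the Schwarzschild black hole that reproduces both frequencies is $\mu^{3/2}$.

For $a=0$ we have $K=2U+4V-nf$ and $\partial\ln\Upsilon_\phi^{2/3}=1-n/3$. Equation (2.16) gives

$$
6\,\Upsilon_\phi^{2/3}\,\partial\mu=-2\left(1-\frac n3\right)(\rho-1)V-f\left(\partial n-n+\frac{n^2}{3}\right). \tag{3.12}
$$

For $s=-1$, the first term is positive because $\rho<1$ and $n<0$. The second term is $f(\partial N-N-N^2/3)$, which exceeds $5fN/12$ by (2.17). Hence $\partial\mu>0$.

For $s=+1$, the second term is less than $-fn_1^2$ by (2.7). If $n\le3$, the first term is nonpositive. If $n>3$, we use $n/3-1<n_1/3$, the bound $\rho-1\le n_1$, and the timelike condition $V<f$. These bound the first term by $\tfrac23fn_1^2$. In both cases $\partial\mu<0$.

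**Result 2.** *Let $a=0$. For every $M>0$, $\Omega>0$ and $\gamma\ge0$, any two radii $r_1>r_2$ in an interval of stable circular orbits satisfy*

$$
s=\operatorname{sign}\left[\mu(r_1)-\mu(r_2)\right]. \tag{3.13}
$$

### 3.3 Small eccentricity with spin

Let $a\ne0$ and $\xi=\sigma/w$. By (2.8), $w>0$ and $\xi>-1/2$. In Kerr, eq. (2.15) reduces to $Z=6w^2$ and $6Y/Z=\xi(4+\xi)$, and the dimensionless spin is $a/M=\sigma/v^2$. We therefore define the apparent spin

$$
\bar\chi=\sqrt{\frac6Z}\,\frac{\bar\xi}{(1+\bar\xi)^2},\qquad \bar\xi=\sqrt{4+\frac{6Y}{Z}}-2 . \tag{3.14}
$$

This is a form of the Kerr inversion of ref. [15]. We use it when

$$
Z>0,\qquad 24Y+7Z>0, \tag{3.15}
$$

where the second condition says that $\bar\xi>-1/2$. Differentiating (3.14) gives

$$
\partial\ln|\bar\chi|=\frac{3\Lambda}{Z(1+\bar\xi)(2+\bar\xi)},\qquad \Lambda=\frac{\partial Y}{\bar\xi}-\partial K . \tag{3.16}
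$$

We shall show that $\Lambda$ has the sign $s$. Introduce

$$
\delta=\frac{\Delta}{w^2},\qquad \zeta=\frac{Z}{6w^2}=1+\frac{\rho-1}{3}-\frac{n\delta}{6},\qquad X=\frac{\rho\,\xi}{\bar\xi}. \tag{3.17}
$$

On stable orbits $\rho>1/2$ for both signs. Hence $Y$, $\xi$ and $\bar\xi$ share one sign, and $X>0$. Since $2\rho-1=\rho^2(1-n_2^2)$, eq. (2.15) gives

$$
\frac{6Y}{Z}=\frac{\rho\xi\left[4+(1-n_2^2)\rho\xi\right]}{\zeta},\qquad\text{and so}\qquad \zeta(4+\bar\xi)=4X+(1-n_2^2)\,\bar\xi X^2 . \tag{3.18}
$$

Equation (2.16) gives

$$
\frac{\Lambda}{w^2}=2n_1+2n+2(X-1)(3+n_1)+\delta\,\partial n . \tag{3.19}
$$

**Improved black holes, $s=+1$.** Assume $Z>0$ and $\bar\xi\ge-1/2$. If $X\ge1$, then $\Lambda>0$ follows at once from (2.7) and (3.19). If $X<1$, rewrite (3.18) as

$$
(1-X)\left[4+\bar\xi(1+X)\right]=(4+\bar\xi)(1-\zeta)-n_2^2\,\bar\xi X^2,
$$

and note that $1-\zeta<n\delta/6$. For $\bar\xi>0$ this gives $1-X\le n\delta/6$. For $\bar\xi<0$ the bracket is at least $4+2\bar\xi\ge3$, and $(4+\bar\xi)/(4+2\bar\xi)\le7/6$. In both cases

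$$
1-X\le\frac{7}{36}n\delta+\frac{n_2^2}{6}.
$$

Substitution in (3.19) yields

$$
\frac{\Lambda}{w^2}\ge\left[2n_1+2n-n_2^2\left(1+\frac{n_1}{3}\right)\right]+\delta\left[\partial n-\frac7{18}n(3+n_1)\right]. \tag{3.20}
$$

The first bracket is positive because $n_2<1$ and $n_2<n$. By (2.7), the second is at least

$$
\frac56n+\frac{(n_1-n_2)(11n_1-3n_2)}{18}-\frac{13}{6}n_2^2\;\ge\;\frac52n_2-\frac{13}{6}n_2^2\;>\;0 .
$$

Thus $\Lambda>0$.

We next show that if (3.15) fails, it cannot hold again at a smaller radius. On prograde orbits $Y>0$, so (3.15) is just $Z>0$. At a zero of $Z$ we have $n\delta=2\rho+4>6$. Since $\partial Y>0$ and $\partial n>n$, eq. (2.16) gives $\partial Z<w^2(6-n\delta)<0$ there.

On retrograde orbits $Y<0$, so (3.15) is just $24Y+7Z>0$. At a zero of this combination, $Z>0$ and $\bar\xi=-1/2$, and $\Lambda>0$ reads $\partial K<-2\,\partial Y$. Hence

$$
\partial(24Y+7Z)=17\,\partial Y+7\,\partial K<3\,\partial Y<0 .
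$$

In both orientations the relevant function can cross zero only downwards as $u$ increases.

**Planck stars, $s=-1$.** Equations (2.17) and (3.17) give

$$
1+\kappa<\zeta<1+\frac{N\delta}{6},\qquad \kappa<\frac12 . \tag{3.21}
$$

In particular $Z>0$, which proves (3.15) on prograde orbits. On retrograde orbits put $b=-\rho\xi$, so that $0<b<1/2$. The first relation in (3.18) gives

$$
-\frac{6Y}{Z}\le\frac{1+\kappa^2}{\zeta}\,b(4-b)<\frac74,
$$

so (3.15) holds there too.

We claim that

$$
X-1\le\tfrac76(\zeta-1). \tag{3.22}
$$

This is clear if $X\le\zeta$, so suppose $X>\zeta$. On a prograde orbit we would have $(1-\kappa^2)X>(1-\kappa^2)(1+\kappa)>1$. The right side of the second relation in (3.18) would then exceed $X(4+\bar\xi)$, which is a contradiction. On a retrograde orbit $\bar\xi=-b/X$, and (3.18) gives $\zeta(4-b/X)\ge X(4-b)$. Therefore

$$
(X-\zeta)(4-b)\le b\,\frac{\zeta}{X}(X-1)\le b\,(X-1).
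$$

Since $b<1/2$, we obtain $X-\zeta\le(X-1)/7$, which is (3.22).

Finally, $0<3+n_1<3$. Inserting (2.17), (3.21) and (3.22) into (3.19) gives

$$
\frac{\Lambda}{w^2}<\delta\left(\frac76N-\frac74N\right)<0 .
$$

**Result 3.** *Let the spacetime have a horizon and $0<|a|\le M$, with any $\Omega>0$ and $\gamma\ge0$. Take two radii $r_1>r_2$ in an interval of stable circular equatorial orbits, prograde or retrograde. If (3.15) fails at either radius, then $s=+1$. Otherwise*

$$
s=\operatorname{sign}\left[\,|\bar\chi(r_2)|-|\bar\chi(r_1)|\,\right]. \tag{3.23}
$$

## 4 Gravitational waves

### 4.1 Reading the criteria from the signal

Refs. [5, 6] use the kludge polarizations

$$
h_+=-\mathcal A\,u\,(1+\cos^2\iota)\cos(2\phi+2\phi_0),\qquad h_\times=-2\mathcal A\,u\cos\iota\,\sin(2\phi+2\phi_0), \tag{4.1}
$$

where the constant $\mathcal A$ contains the masses and the distance. We regard them as functions of the distant observer's time. For a given inclination $\iota\ne\pi/2$, form

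$$
H=\frac{h_+}{1+\cos^2\iota}+\frac{i\,h_\times}{2\cos\iota}=-\mathcal A\,u\,e^{2i(\phi+\phi_0)} . \tag{4.2}
$$

One radial period of $H$ supplies the three numbers needed in Result 1:

- The ratio of the largest to the smallest value of $|H|$ is $(1+e)/(1-e)$.
- The ratio of the phase rates at those two instants is $\omega_p/\omega_a$.
- The phase gained between consecutive maxima of $|H|$ is $2\Phi$.

None of these changes when the strain or the time is rescaled. Hence, in the model of ref. [5], no eccentric Planck-star waveform coincides with an improved-black-hole waveform at the same inclination, whatever the two masses, distances, redshifts, couplings and orbits.

When $\Phi/\pi$ is irrational, the inclination need not be known. The two families of lines $\pm2\Upsilon_\phi+j\Upsilon_r$ in $h_\times$ are then disjoint, and either family gives $H$ up to a constant factor and complex conjugation. The same holds in the quadrupole kludge [19], where $h_\times\propto d^2(r^2\sin2\phi)/dt^2$. There, dividing each line by its squared frequency recovers $r^2e^{2i\phi}$ up to a factor.

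Results 2 and 3 need only the positions of the spectral lines. A slightly eccentric and slightly inclined orbit radiates at integer combinations of $\Upsilon_\phi$, $\Upsilon_r$ and $\Upsilon_\theta$ [13]. Suppose these three frequencies are measured at two instants. By (2.15), $Y=0$ exactly when $a=0$. One therefore applies (3.13) if $Y=0$ and Result 3 otherwise.

The only assumption about radiation reaction is that it moves the body adiabatically inwards through stable orbits. The inequalities are strict, so for any fixed pair of radii a nonzero drift keeps its sign at sufficiently small nonzero eccentricity and inclination.

### 4.2 Degeneracy of frequencies and amplitudes

We now show that $R$ cannot be dropped from Result 1. Take $a=0$, and fix $e\in(0,1)$ and any $(s,\Omega,\gamma)$ for which there is a horizon. Choose turning points $u_{a,p}=(1\mp e)/(Mp)$. Equation (2.11) then requires

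$$
k=\frac{f_pu_p^2-f_au_a^2}{f_a-f_p}. \tag{4.3}
$$

For large $p$ we have $k>0$ and $Q\to1$, so $\Phi\to2\pi$. At $u_p=u_h$ we have $k=-u_a^2<0$. As $p$ decreases, there is therefore a first value $p_*$, with $u_p<u_h$, at which $k$ or $\min Q$ vanishes.

To exclude $k=0$, use

$$
\partial(fu^2)=2u^2(1-2U-V),\qquad \partial(2U+V)=(3-n)V .
$$

The function $n$ is negative for $s=-1$ and increasing for $s=+1$. So $2U+V$ rises from zero, possibly falls afterwards, and is at least $1$ at the horizon. It follows that $fu^2$ has no local minimum in the exterior. But $k=0$ and $Q\ge0$ would give $fu^2\le f_au_a^2=f_pu_p^2$ on $[u_a,u_p]$, which requires such a minimum.

At $p_*$, therefore, $Q$ is a smooth nonnegative periodic function of $\psi$ with a zero. The integral (2.12) diverges there, and Fatou's lemma gives $\Phi\to\infty$ as $p\downarrow p_*$. By continuity $\Phi$ takes every value above $2\pi$. At fixed $p$ the radial period is proportional to $M$, so it too can be prescribed.

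**Result 4.** *Let $a=0$. For every $(s,\Omega,\gamma)$ with a horizon, a suitable mass and bound orbit realize any prescribed eccentricity $e\in(0,1)$, swept azimuth $\Phi>2\pi$ and radial period.*

Matching first $p$ and then $M$ is the procedure used numerically for halo metrics in ref. [12]. Result 4 shows that here it always succeeds. In particular, each periodic orbit of ref. [5] has a partner in the other spacetime with the same $q$, the same eccentricity and the same line frequencies. A choice of distance also matches the maximum and minimum of $|H|$. These features do not determine $s$ without independent information about the source.

The second instant in Results 2 and 3 is needed as well. For a stable circular Kerr orbit with $|a|<M$, the map $(M,a,u)\mapsto(\Upsilon_\phi,\Upsilon_r,\Upsilon_\theta)$ has a smooth inverse. Indeed, (3.14) gives $\sigma$, $v$ and $a/M$, and then $M=v^3/[\Upsilon_\phi(1+\sigma v)]$ and $u=v^2/M$. By the implicit function theorem, both signs of $s$ reproduce the same three frequencies exactly for every sufficiently small $\Omega$.

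### 4.3 Size of the effect

The proofs above use no expansion, but expansions show the precision required. For large $p$, eq. (3.7) gives $Q-\bar Q=2s\Omega(3+e\cos\psi)/p^2+O(p^{-3})$, so

$$
\Phi_S-\Phi=\frac{6\pi s\Omega}{p^2}+O(p^{-3}). \tag{4.4}
$$

With $y=M/r$ and $\chi=a/M$, linearizing (3.11) and (3.14) in the coupling gives

$$
\ln\frac{\mu}{M^{2/3}}=-s\Omega\left[y-\frac23y^2+\gamma\left(2y^2-\frac73y^3\right)\right]+O(\Omega^2), \tag{4.5}
$$

$$
\ln\frac{\bar\chi}{\chi}=s\Omega\,y\;\frac{3+2y-9\chi y^{3/2}+5\chi^2y^2+\gamma y\,(6-y-13\chi y^{3/2}+9\chi^2y^2)}{2-\chi y^{1/2}}+O(\Omega^2). \tag{4.6}
$$

For $\gamma=9/2$, a nonrotating inspiral from $10M$ to $7M$ changes $\ln\mu$ by about $-0.11\,s\Omega$ at this order. This is roughly two per cent at $\Omega=0.204$.

Like ref. [5], we treat $\Omega$ as a free parameter. If instead $\Omega=|\tilde\omega|\hbar/M^2$ with $|\tilde\omega|$ of order one, then $\Omega\sim10^{-90}$ for $M=10^7M_\odot$, and none of these effects is observable.

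## 5 Conclusions and discussions

We have replaced the comparison of selected waveforms in ref. [5] by criteria that hold at every coupling and need no knowledge of the mass. Without spin, eq. (3.10) decides between a scale-dependent Planck star and a renormalization group improved black hole from one radial period of any eccentric orbit. For nearly circular inspirals, eqs. (3.13) and (3.23) decide the question from the frequencies at two instants. These two criteria are independent of the fluxes, and the last includes unknown spin. We have also shown that the orbit type, line frequencies and peak amplitude of a single geodesic are insufficient.

The results have definite limits. Result 1 is exact for geodesics, but reading it from a signal relies on a kludge waveform. Results 2 and 3 avoid that reliance, but concern small eccentricity and inclination. We have not treated spin together with large eccentricity or inclination.

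The criteria also assume that the source belongs to one of the two families. Surrounding matter and the conservative self-force produce drifts of their own. A detection forecast would have to compare these, and the detector noise, with eqs. (4.4)–(4.6).
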